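\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Cc}{\mathcal{C}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{An identity theorem for homeomorphisms of a homogeneous continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every finite dimension $d\geq 2$ we construct a homogeneous, locally connected metric continuum on which two homeomorphisms are equal as soon as they agree on a nonempty open set. This gives a negative answer to a question of Kennedy about stable homeomorphisms.
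\end{abstract}

\maketitle

\section{Introduction}

A \textbf{continuum} is a compact connected metric space, and a \textbf{Peano continuum} is a locally connected one. A continuum $X$ is \textbf{homogeneous} if the group $\Homeo(X)$ is transitive on $X$. It is \textbf{$n$-homogeneous} if this group is transitive on the $n$-element subsets, and \textbf{strongly $n$-homogeneous} if it is transitive on the $n$-tuples of distinct points. A homeomorphism is \textbf{stable} if it is a finite composition of homeomorphisms each of which is the identity on some nonempty open set.

The usual reason for a space to be homogeneous is that a point can be pushed around without disturbing anything far from it. Ford \cite{Ford} isolated this property in 1954. A space is \textbf{strongly locally homogeneous} if it has a base of open sets $B$ such that the homeomorphisms supported in $B$ are transitive on $B$. Closed manifolds, the Hilbert cube and the Menger compacta \cite{Bestvina} are of this kind. Solenoids and the pseudo-arc are not, but they still have stable homeomorphisms other than the identity. For the pseudo-arc this is a theorem of Lewis \cite{LewisStable}.

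Stable homeomorphisms also govern the higher forms of homogeneity. Ungar \cite{Ungar75} proved that $2$-homogeneous continua are locally connected. A problem of Burgess asks whether an $n$-homogeneous continuum, $n\geq 2$, has to be $(n+1)$-homogeneous. Kennedy showed that a single stable homeomorphism is enough for this, and for much more.

\begin{theorem}[Kennedy \cite{Kennedy}]\label{kennedy}
If a $2$-homogeneous continuum has a stable homeomorphism other than the identity, then it is strongly locally homogeneous and $n$-homogeneous for every $n$.
\end{theorem}

She asked whether the extra hypothesis always holds. Her question is Problem 85 in the 1983 list of continuum theory problems \cite{LewisProblems}, reprinted in \cite{Pearl}, where it directly follows the problem of Burgess.

\begin{question}[Kennedy]\label{question}
\textit{Does every nondegenerate homogeneous continuum admit a non-identity stable homeomorphism?}
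\end{question}

The closest earlier result that we know of is due to van Mill \cite{vanMill}. A separable space is \textbf{countable dense homogeneous} if any countable dense subset can be carried onto any other by a homeomorphism; see \cite{HvM} for a survey. Van Mill constructed a connected, countable dense homogeneous Polish space in which no nontrivial homeomorphism is the identity on a nonempty open set. His space is not compact, so it does not decide Question \ref{question}.

We answer Question \ref{question} in the negative. The rigidity that we obtain is local, and it holds for all continuous maps.

\begin{theorem}\label{main}
For every integer $d\geq 2$ there is a continuum $X$ with the following properties.
\begin{enumerate}
\item $X$ has dimension $d$, and is $(d-2)$-connected and locally $(d-2)$-connected. In particular, $X$ is a Peano continuum.
\item $X$ is strongly $n$-homogeneous for every $n$, and countable dense homogeneous.
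\item Let $O\subseteq X$ be open and connected. If a continuous map $f\colon O\to X$ fixes every point of some nonempty open subset of $O$, then it fixes every point of $O$.
\end{enumerate}
Consequently, two homeomorphisms of $X$ which agree on a nonempty open set are equal, and the identity is the only stable homeomorphism of $X$.
\end{theorem}

Dimension two is the least possible for a locally connected example. Indeed, by Anderson's theorem \cite{Anderson} the only one-dimensional homogeneous Peano continua are the circle and the Menger curve, and both are strongly locally homogeneous. Theorem \ref{main} also shows that the first conclusion of Theorem \ref{kennedy} fails without the hypothesis on stable homeomorphisms. It does not decide the problem of Burgess, nor whether there is a one-dimensional example which is not locally connected.

The space $X$ is a quotient of a projective Fra\"iss\'e limit in the sense of Irwin and Solecki \cite{IS}. We build on the work of Panagiotopoulos and Solecki \cite{PS}, who obtained the Menger curve and its homogeneity in this way, and who introduced classes of simplicial maps with highly connected fibres. Amalgamation by skeleta of fibre products, and the use of mapping cylinders for homogeneity, come from their paper. Here the fibres have one degree of connectivity less, and every map is required to have a section. Fra\"iss\'e theory for retractions was studied in general by Kubi\'s \cite{Kubis}. The idea of restricting homeomorphisms by small essential loops goes back at least to K.~Kuperberg, W.~Kuperberg and Transue \cite{KKT}.

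\subsection{Outline of the paper}
Section \ref{prelim} fixes notation and explains the mechanism. Section \ref{finite} introduces a class of finite complexes and maps. In Section \ref{limit} we form the limit $X$ and prove part (1) of Theorem \ref{main}. Part (2) is proved in Section \ref{homog}, and part (3) in Section \ref{identity}.

\section{Preliminaries}\label{prelim}

We fix an integer $d\geq 2$ and put
$$
k=d-2\geq 0.
$$
A space is \textbf{$j$-connected} if it is nonempty and every map into it from a sphere $S^i$, $0\leq i\leq j$, extends over the ball $B^{i+1}$. A compact metric space is \textbf{locally $j$-connected} if for every $\epsilon>0$ there is $\delta>0$ such that every such map with image of diameter less than $\delta$ has an extension with image of diameter less than $\epsilon$.

Unless stated otherwise, a \textbf{complex} is a finite abstract simplicial complex. A simplex is a nonempty set of vertices, and we also regard it as the complex of its faces. The polyhedron $|K|$ consists of the probability vectors $t=(t_v)$ on the vertices of $K$ whose support $\supp t$ is a simplex. Topological properties of $K$ refer to $|K|$. We write $K^{(d)}$ for the $d$-skeleton. The subcomplex \textbf{spanned} by a set of vertices consists of all simplices contained in that set.

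If $p\colon L\to K$ is simplicial and $K'$ is a subcomplex of $K$, then $p^{-1}(K')$ is the subcomplex of those simplices whose image belongs to $K'$. The vertices of the \textbf{product} $K\times L$ are the pairs of vertices, and a set of pairs is a simplex when both of its projections are simplices.

We will use the following standard facts.
\begin{itemize}
\item[(F1)] Let $j\geq 0$ and let $p\colon L\to K$ be simplicial. If $K$ is $j$-connected and $p^{-1}(\sigma)$ is $j$-connected for every simplex $\sigma$ of $K$, then $L$ is $j$-connected.
\item[(F2)] If two subcomplexes and their intersection are $k$-connected, then so is their union.
\item[(F3)] The $d$-skeleton of a $k$-connected complex is $k$-connected.
\end{itemize}
The first is Quillen's fibre lemma applied to the face posets; see \cite{Quillen} and \cite[Theorem 2]{Bjorner}. The second follows from the van Kampen, Mayer--Vietoris and Hurewicz theorems, and the third from cellular approximation. Note also that a union of two simplices with a common vertex is contractible.

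For a compact metric space $X$, the group $\Homeo(X)$ carries the topology of uniform convergence, which makes it a Polish group.

\subsection{How can an open set control a distant point?}
Take $d=2$. Suppose that a loop in an open set $U$ can be deformed to a loop in a small neighbourhood $V$ of $x$, but not to any loop in a neighbourhood $V'$ of $y$. A map $f$ which is the identity on $U$ cannot send $V$ into $V'$, since applying $f$ to the first deformation would produce the second. If such loops exist for every $U$ and all $x\neq y$, with $V$ arbitrarily small, then $f$ is the identity everywhere.

One such loop is easy to create: choose a path from $U$ to $x$ which avoids $y$, and blow up its points into circles. The difficulty is to do this along all paths and still obtain a homogeneous space. We perform these blow-ups together with all other modifications of a certain kind. Each modification has a section, so a deformation which exists at one stage survives at all later stages. The class of modifications is nevertheless large enough to move any given point.

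\section{The construction of the finite models}\label{finite}

\begin{definition}
A simplicial map $p\colon L\to K$ is \textbf{admissible} if
\begin{itemize}
\item[(A1)] $p^{-1}(\sigma)$ is $k$-connected for every simplex $\sigma$ of $K$;
\item[(A2)] there is a continuous map $s\colon |K|\to|L|$ such that $s(|\sigma|)\subseteq |p^{-1}(\sigma)|$ for every simplex $\sigma$ of $K$.
\end{itemize}
We call $s$ a \textbf{section} of $p$. We denote by $\Cc$ the class of $k$-connected complexes of dimension at most $d$.
\end{definition}

The condition on $s$ says that $p(\supp s(t))\subseteq\supp t$ for every $t\in|K|$. We do not require $s$ to be an exact right inverse. Admissible maps are onto on vertices. For $K\in\Cc$, the identity of $K$ and the map from $K$ to a point are admissible.

\begin{lemma}\label{basic}
\begin{enumerate}
\item A composition of admissible maps is admissible.
\item If $p\colon L\to K$ is simplicial and $p^{-1}(\sigma)$ is contractible for every simplex $\sigma$, then $p$ is admissible.
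\item If $p\colon L\to K$ is admissible and $K\in\Cc$, then $L^{(d)}\in\Cc$ and the restriction of $p$ to $L^{(d)}$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q\colon M\to L$ and $p\colon L\to K$ be admissible. Applying (F1) to the restriction $q^{-1}(p^{-1}(\sigma))\to p^{-1}(\sigma)$ gives (A1). The composition of the two sections is a section.

(2) A section is built one simplex at a time, in order of increasing dimension.

(3) By (F1) and (F3), we have $L^{(d)}\in\Cc$, and (A1) holds for the restriction. Let $s$ be a section of $p$, and let $s'$ be a simplicial approximation of $s$, defined on a subdivision of $K$. Then $\supp s'(t)\subseteq\supp s(t)$ for all $t$, so $s'$ is a section. Its image lies in $|L^{(d)}|$ because $\dim K\leq d$.
\end{proof}

\begin{lemma}\label{amalgam}
Let $K,L,N\in\Cc$, and let $p\colon L\to K$ and $q\colon N\to K$ be admissible. There are $M\in\Cc$ and admissible maps $q'\colon M\to L$ and $p'\colon M\to N$ with $p\circ q'=q\circ p'$.
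\end{lemma}

\begin{proof}
Let $M'$ be the subcomplex of $L\times N$ spanned by the pairs $(w,v)$ with $p(w)=q(v)$, and let $q',p'$ be its two projections. We show that $p'$ is admissible. By symmetry so is $q'$, and then $M=(M')^{(d)}$ works by Lemma \ref{basic}(3).

Let $\nu$ be a simplex of $N$. The projection $q'$ maps $(p')^{-1}(\nu)$ to the $k$-connected complex $p^{-1}(q(\nu))$. Under this map, the preimage of a simplex $\lambda$ is
$$
\{(w,v)\in\lambda\times\nu : p(w)=q(v)\},
$$
which is nonempty and hence a simplex. So (A1) follows from (F1).

Let $s$ be a section of $p$. For $t\in|N|$ put $u=s(|q|(t))$. Then $p(\supp u)\subseteq q(\supp t)$, so the numbers $u_wt_v$, indexed by the vertices $(w,v)$ of $M'$, have positive sum. Dividing by this sum gives a probability vector $s'(t)$ which depends continuously on $t$. Its support lies in $\supp u\times\supp t$. Thus $s'(t)\in|M'|$, and $s'$ is a section of $p'$.
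\end{proof}

\begin{lemma}\label{subdivide}
For every $K\in\Cc$ there are $L\in\Cc$ and an admissible map $p\colon L\to K$ which sends each vertex of $L$, together with all its neighbours, into a single simplex of $K$.
\end{lemma}

\begin{proof}
The vertices of the barycentric subdivision $\sd K$ are the simplices of $K$. Any choice of vertices $\chi(\sigma)\in\sigma$ defines a simplicial map $\chi\colon\sd K\to K$. For a simplex $\tau$, the complex $\chi^{-1}(\tau)$ is the order complex of the poset $\{\sigma:\chi(\sigma)\in\tau\}$. The map $\sigma\mapsto\sigma\cap\tau$ is order preserving, lies below the identity, and retracts this poset onto the poset of faces of $\tau$. Hence $\chi^{-1}(\tau)$ is contractible, and $\chi$ is admissible.

Let $L=\sd\sd K$, whose vertices are the chains $c$ of simplices of $K$. By the previous paragraph, the map $L\to\sd K$ given by $c\mapsto\min c$ is admissible, and so is $p(c)=\chi(\min c)$. If $c'\subseteq c$ or $c'\supseteq c$, then $\min c'\subseteq\max c$. Therefore $p$ sends $c$ and its neighbours into the simplex $\max c$.
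\end{proof}

\section{The limit and its topology}\label{limit}

Up to isomorphism there are only countably many admissible maps between members of $\Cc$. Hence we can choose a sequence
$$
K_0\longleftarrow K_1\longleftarrow K_2\longleftarrow\cdots
$$
in $\Cc$, where $K_0$ is a point and the bonding maps $p^m_n\colon K_m\to K_n$ are admissible, with the following property.
\begin{itemize}
\item[(E)] For every $n$, every $L\in\Cc$ and every admissible $p\colon L\to K_n$, there are $m>n$ and an admissible $q\colon K_m\to L$ with $p\circ q=p^m_n$.
\end{itemize}
To see this, schedule the requirements so that each is treated at some stage. If $p\colon L\to K_n$ is treated at stage $m\geq n$, let $K_{m+1}$ be given by Lemma \ref{amalgam} for $p$ and $p^m_n$.

Let $\K$ be the inverse limit of the finite vertex sets of the $K_n$, and let $\pi_n$ be its projections. It is a compact metrizable space. For $\xi,\zeta\in\K$, write $\xi\sim\zeta$ if $\{\pi_n(\xi),\pi_n(\zeta)\}$ is a simplex of $K_n$ for every $n$. This relation is closed, reflexive and symmetric. An \textbf{automorphism} is a homeomorphism of $\K$ which preserves $\sim$ in both directions.

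A \textbf{chart} $\pi\colon\K\to K$, where $K\in\Cc$, is a map of the form $q\circ\pi_m$ with $q\colon K_m\to K$ admissible. A chart is onto the vertex set of $K$, and has such a representation for all large $m$. The next lemma is the usual extension and back-and-forth argument of \cite{IS}.

\begin{lemma}\label{charts}
Let $\pi\colon\K\to K$ be a chart.
\begin{enumerate}
\item If $L\in\Cc$ and $p\colon L\to K$ is admissible, there is a chart $\rho\colon\K\to L$ with $p\circ\rho=\pi$.
\item If $\pi'\colon\K\to K$ is another chart, there is an automorphism $h$ with $\pi\circ h=\pi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\pi=q\circ\pi_n$, apply Lemma \ref{amalgam} to $p$ and $q$, and apply (E) to the resulting map $M\to K_n$.

(2) We construct charts $\alpha_j,\beta_j\colon\K\to L_j$ and admissible maps $r_j\colon L_{j+1}\to L_j$ with $r_j\circ\alpha_{j+1}=\alpha_j$ and $r_j\circ\beta_{j+1}=\beta_j$. Start with $\alpha_0=\pi$ and $\beta_0=\pi'$. For even $j$, write $\alpha_j=r_j\circ\pi_m$ with $m>j$, put $\alpha_{j+1}=\pi_m$, and obtain $\beta_{j+1}$ from (1). For odd $j$, exchange the roles of the two sequences.

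Each sequence contains $\pi_m$ for arbitrarily large $m$. So the induced maps $\alpha,\beta$ from $\K$ to the inverse limit of the vertex sets of the $L_j$ are homeomorphisms. Both identify $\sim$ with the relation of lying in a common simplex of every $L_j$. Take $h=\alpha^{-1}\circ\beta$.
\end{proof}

By Lemmas \ref{subdivide} and \ref{charts}(1), every chart maps each set $\{\zeta:\zeta\sim\xi\}$ onto a simplex. In particular $\sim$ is transitive. We define
$$
X=\K/{\sim}.
$$
This space is compact and metrizable, and we fix a compatible metric $\dist$. Every automorphism induces a homeomorphism of $X$, which we denote by the same letter.

Let $\pi\colon\K\to K$ be a chart. A point $x\in X$ is a subset of $\K$, and its image $\pi(x)$ is a simplex of $K$. For $A\subseteq X$ we put $\pi(A)=\bigcup_{x\in A}\pi(x)$. For a set $P$ of vertices of $K$ we put
$$
[P]_\pi=\{x\in X:\pi(x)\cap P\neq\emptyset\}.
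$$
This is the image of $\pi^{-1}(P)$ in $X$, so it is closed. Consequently $\{x:\pi(x)\subseteq P\}$ is open. We abbreviate $[P]_{\pi_n}$ to $[P]_n$, and set
$$
\mu_n=\max\{\diam[\sigma]_n:\sigma\text{ is a simplex of }K_n\}.
$$

\begin{lemma}\label{cells}
We have $\mu_n\to 0$. Moreover, the following hold for every chart $\pi\colon\K\to K$.
\begin{enumerate}
\item $\pi(A)$ is a simplex for every nonempty $A\subseteq X$ of sufficiently small diameter.
\item If $A\subseteq X$ is nonempty and connected, then $\pi(A)$ spans a connected subcomplex.
\item If $P$ spans a connected subcomplex, then $[P]_\pi$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\pi_n(\xi_n)$ and $\pi_n(\zeta_n)$ lie in a common simplex for each $n$. Then every accumulation point $(\xi,\zeta)$ of the pairs $(\xi_n,\zeta_n)$ satisfies $\xi\sim\zeta$. By compactness, $\mu_n\to0$.

For (1), use a Lebesgue number of the open cover by the sets $\{x:\pi(x)\subseteq\sigma\}$, where $\sigma$ ranges over the simplices. For (2), suppose that $\pi(A)$ is split into nonempty sets $P,Q$ with no edge between them. Then the closed sets $[P]_\pi$ and $[Q]_\pi$ disconnect $A$.

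For (3), write $\pi=q\circ\pi_m$ with $m$ large. By (F1), $q^{-1}(P)$ spans a connected subcomplex of $K_m$. So any two points of $[P]_\pi=[q^{-1}(P)]_m$ are joined within this set by a finite chain with steps of length at most $\mu_m$. A compact set with such chains for all large $m$ is connected.
\end{proof}

\subsection{Comparing $X$ with the polyhedra}
The sections now allow us to map each polyhedron into $X$. Fix a section $s_n$ of $p^{n+1}_n$ for every $n$. Given $t\in|K_n|$, put $t^n=t$ and $t^{m+1}=s_m(t^m)$ for $m\geq n$. The nonempty closed sets $[\supp t^m]_m$ decrease, and their diameters tend to $0$. Let $\iota_n(t)$ be their common point. Then
\begin{equation}\label{iota}
\iota_n(t)\in[\supp t]_n\qquad\text{and}\qquad\iota_n=\iota_{n+1}\circ s_n.
\end{equation}
The map $\iota_n\colon|K_n|\to X$ is continuous. Indeed, fix $m$. If $u$ is close enough to $t$, then $\supp u^m\supseteq\supp t^m$. So both $\iota_n(u)$ and $\iota_n(t)$ lie in $[\supp u^m]_m$, which has diameter at most $\mu_m$.

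\begin{lemma}\label{dominate}
Let $\pi\colon\K\to K$ be a chart and let $r>0$. There are continuous maps $\iota\colon|K|\to X$ and $\varphi\colon X\to|K|$ such that
\begin{enumerate}
\item $\iota(t)\in[\supp t]_\pi$ for every $t\in|K|$;
\item if $v\in\supp\varphi(x)$, then $\dist(x,[v]_\pi)<r$;
\item $\varphi\circ\iota$ is homotopic to the identity of $|K|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\pi=q\circ\pi_m$, let $s$ be a section of $q$, and put $\iota=\iota_m\circ s$. Then (1) follows from \eqref{iota}.

Choose $0<\eta<r$ so that $\pi(A)$ is a simplex for every open ball $A$ of radius $\eta$. Let $\varphi(x)$ be the probability vector whose coordinate at $v$ is proportional to
$$
\max\{0,\ \eta-\dist(x,[v]_\pi)\}.
$$
Its support is $\pi(A)$, where $A$ is the open $\eta$-ball about $x$. So $\varphi$ is a continuous map into $|K|$ which satisfies (2), and $\pi(x)\subseteq\supp\varphi(x)$.

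Let $t\in|K|$ and $u=\varphi(\iota(t))$. By (1), the supports of $t$ and $u$ intersect. Hence there is a probability vector $w$ with $w_v$ proportional to $t_vu_v$, and it depends continuously on $t$. The segment from $t$ to $w$ lies in $|\supp t|$, and the segment from $w$ to $u$ lies in $|\supp u|$. Following these two segments gives the homotopy in (3).
\end{proof}

\begin{theorem}\label{topology}
The space $X$ has dimension $d$, and is $k$-connected and locally $k$-connected.
\end{theorem}

\begin{proof}
Apply Lemma \ref{dominate} to $\pi_n$. The open sets $\{x:\varphi(x)_v>0\}$ cover $X$ and have diameter at most $\mu_n+2r$. No point lies in more than $d+1$ of them. Thus $\dim X\leq d$. The boundary of a $(d+1)$-simplex belongs to $\Cc$, so there is a chart onto it, by Lemma \ref{charts}(1) applied to $\pi_0$. Lemma \ref{dominate}(3) then gives an essential map $X\to S^d$. A compact metric space of dimension less than $d$ has no such map, so $\dim X=d$.

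Now let $0\leq j\leq k$, let $f\colon S^j\to X$ be continuous, and let $n$ be such that $\sigma=\pi_n(f(S^j))$ is a simplex. We will extend $f$ to a map $B^{j+1}\to[\sigma]_n$. Taking $n=0$ shows that $X$ is $k$-connected. Taking $n$ large and using Lemma \ref{cells}(1) shows that $X$ is locally $k$-connected.

Triangulate the open ball by an infinite, locally finite complex $T$ in which the diameters of the simplices tend to $0$. Enumerate its vertices as $u_n,u_{n+1},\dots$. Choose a point $z_i\in S^j$ nearest to $u_i$. For a simplex $\tau$ of $T$ put
$$
A_\tau=\{f(z_i):u_i\in\tau\},
$$
and let $m(\tau)$ be the largest $m\leq\min\{i:u_i\in\tau\}$ such that $\pi_m(A_\tau)$ is a simplex. Then $m(\tau)\geq n$. For $m\geq m(\tau)$, let $C_m(\tau)$ be the preimage in $K_m$ of the simplex $\pi_{m(\tau)}(A_\tau)$. This complex is $k$-connected. If $\tau\subseteq\tau'$, then $m(\tau)\geq m(\tau')$, and $C_m(\tau)\subseteq C_m(\tau')$ for all $m\geq m(\tau)$.

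Let $T_m$ be the subcomplex spanned by $u_n,\dots,u_m$. Its simplices satisfy $m(\tau)\leq m$. We define continuous maps $F_m\colon|T_m|\to|K_m|$ with $F_m(|\tau|)\subseteq|C_m(\tau)|$ for every $\tau\in T_m$. The map $F_n$ is a choice of one point. Given $F_m$, put $F_{m+1}=s_m\circ F_m$ on $|T_m|$, and extend over the remaining simplices of $T_{m+1}$ in order of increasing dimension. This is possible because $\dim T\leq k+1$ and the complexes $C_{m+1}(\tau)$ are $k$-connected.

By \eqref{iota}, the maps $\iota_m\circ F_m$ fit together to a continuous map $F$ on the open ball, and
$$
F(|\tau|)\cup A_\tau\subseteq[\pi_{m(\tau)}(A_\tau)]_{m(\tau)}\subseteq[\sigma]_n.
$$
In particular $\diam(F(|\tau|)\cup A_\tau)\leq\mu_{m(\tau)}$. As $\tau$ approaches the boundary sphere, the indices of its vertices tend to infinity and $\diam A_\tau\to0$. So $m(\tau)\to\infty$ by Lemma \ref{cells}(1). Therefore $F$ and $f$ together form a continuous map on $B^{j+1}$.
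\end{proof}

Since $k\geq0$, the space $X$ is a nondegenerate Peano continuum. In particular, its connected open subsets are path connected.

\section{Homogeneity of the limit}\label{homog}

Let $J$ be the complex with vertices $0,1,2$ and edges $\{0,1\}$ and $\{1,2\}$. Under the projection $K_m\times J\to K_m$, the preimage of a simplex is a union of two intersecting simplices. By Lemmas \ref{basic} and \ref{charts}(1), for every $m$ there is a chart
\begin{equation}\label{layers}
\rho\colon\K\to(K_m\times J)^{(d)}\quad\text{whose first coordinate is }\pi_m.
\end{equation}
For each $x\in X$, the simplex $\rho(x)$ misses at least one of the layers $K_m\times\{0\}$ and $K_m\times\{2\}$. We use the spare layer first to go around a point, and then to move it.

\begin{lemma}\label{nocut}
If $O\subseteq X$ is open and connected and $y\in X$, then $O\setminus\{y\}$ is connected.
\end{lemma}

\begin{proof}
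Let $a,b\in O\setminus\{y\}$, and let $A\subseteq O$ be the image of a path from $a$ to $b$. Choose $m$ so large that $[\pi_m(A)]_m\subseteq O$ and that $\pi_m(y)$ is disjoint from $\pi_m(a)\cup\pi_m(b)$. Take $\rho$ as in \eqref{layers}, and let $K_m\times\{c\}$ be a layer missed by $\rho(y)$. By Lemma \ref{cells}(2), the set
$$
Q=\big(\pi_m(A)\times\{c\}\big)\cup\big((\pi_m(a)\cup\pi_m(b))\times\{0,1,2\}\big)
$$
spans a connected subcomplex. It is disjoint from $\rho(y)$. By Lemma \ref{cells}(3), $[Q]_\rho$ is a connected subset of $O\setminus\{y\}$, and it contains $a$ and $b$.
\end{proof}

The next lemma is the main step towards homogeneity.

\begin{lemma}\label{move}
Let $\pi\colon\K\to K$ be a chart and let $x\in X$. Let $\tau$ be a simplex of $K$ containing $\pi(x)$, and let $v\in\tau$. There is an automorphism $h$ such that
\begin{enumerate}
\item $\pi(h(x))=\{v\}$;
\item for every $\xi\in\K$, the vertices $\pi(\xi)$ and $\pi(h(\xi))$ are equal or both belong to $\tau$.
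\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1.} We find a finer chart in which the vertices around $x$ can be deleted without losing admissibility.

The set $\{z:\pi(z)\subseteq\tau\}$ is a neighbourhood of $x$. Write $\pi=p'\circ\pi_m$ with $p'$ admissible, where $m$ is so large that this neighbourhood contains the closed $\mu_m$-ball about $x$. If a simplex $\lambda$ of $K_m$ meets $\pi_m(x)$, then $[\lambda]_m$ lies in that ball, and so $p'(\lambda)\subseteq\tau$.

Let $L=(K_m\times J)^{(d)}$, and take $\rho\colon\K\to L$ as in \eqref{layers}. Let $p\colon L\to K$ be the first projection followed by $p'$. Then $p$ is admissible and $p\circ\rho=\pi$. By the symmetry of $J$, we may assume that
$$
\rho(x)\subseteq S,\qquad\text{where }S=\pi_m(x)\times\{0,1\}.
$$
Let $L_0$ be the subcomplex of $L$ spanned by the vertices outside $S$, and let $T=p^{-1}(\tau)$. By the choice of $m$, every simplex of $L$ which meets $S$ belongs to $T$. Thus $L=L_0\cup T$.

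The restriction $p_0\colon L_0\to K$ of $p$ is admissible. To see this, consider the subcomplex of $K_m\times J$ spanned by the vertices outside $S$. Its part over a simplex $\lambda$ of $K_m$ is the union of the simplex $(\lambda\times\{1,2\})\setminus S$ and, if $\lambda\not\subseteq\pi_m(x)$, of the simplex $(\lambda\setminus\pi_m(x))\times\{0,1\}$. When the second simplex is present, it meets the first. So this part is contractible, and Lemma \ref{basic} applies.

\textbf{Step 2.} We construct a complex $W$ with admissible maps to $L$ and to $K$.

Let $E=\{a,b\}$ be an edge. In $L\times E$, let $W_0=L_0\times\{a\}$, and let $W_1$ be the subcomplex of $T\times E$ spanned by the vertices outside $S\times\{a\}$. Put $W=W_0\cup W_1$. Define $r\colon W\to L$ and $q\colon W\to K$ by
$$
r(w,a)=r(w,b)=w,\qquad q(w,a)=p(w),\qquad q(w,b)=v.
$$
Both maps are simplicial, since $q$ sends all vertices of $W_1$ into $\tau$.

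Let $\lambda$ be a simplex of $L$. If $\lambda\in T$, then $r^{-1}(\lambda)$ is the simplex $(\lambda\times E)\setminus(S\times\{a\})$. Otherwise $\lambda\in L_0$. In this case let $\lambda'$ be the set of vertices of $\lambda$ which lie in $T$. Then $r^{-1}(\lambda)$ is the union of the simplex $\lambda\times\{a\}$ and, if $\lambda'\neq\emptyset$, of the simplex $\lambda'\times E$. In all cases $r^{-1}(\lambda)$ is contractible, so $r$ is admissible.

A section of $p_0$ gives a section of $q$ with values in $|W_0|$. To check (A1) for $q$, let $\sigma$ be a simplex of $K$. If $v\notin\sigma$, then $q^{-1}(\sigma)$ is a copy of $p_0^{-1}(\sigma)$, which is $k$-connected. If $v\in\sigma$, put $A_i=q^{-1}(\sigma)\cap W_i$ for $i=0,1$. The complexes
$$
A_0\cong p_0^{-1}(\sigma)\qquad\text{and}\qquad A_0\cap A_1\cong p_0^{-1}(\sigma\cap\tau)
$$
are $k$-connected, because $\sigma\cap\tau$ contains $v$ and so is a simplex. Under $r\colon A_1\to T$, the preimage of a simplex $\lambda$ is a simplex containing $\lambda\times\{b\}$. Since $T$ is $k$-connected, so is $A_1$ by (F1). By (F2), $q^{-1}(\sigma)=A_0\cup A_1$ is $k$-connected. Hence $q$ is admissible.

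\textbf{Step 3.} We turn $W$ into an automorphism.

By Lemma \ref{basic}(3), the maps $r$ and $q$ remain admissible on $W^{(d)}\in\Cc$. Lemma \ref{charts} gives a chart $\omega\colon\K\to W^{(d)}$ with $r\circ\omega=\rho$, and then an automorphism $h$ with $\pi\circ h=q\circ\omega$.

Let $\xi\in\K$. If $\omega(\xi)=(\rho(\xi),a)$, then $\pi(h(\xi))=\pi(\xi)$. If $\omega(\xi)=(\rho(\xi),b)$, then $\pi(\xi)\in\tau$ and $\pi(h(\xi))=v$. This proves (2). For $\xi\in x$ we have $\rho(\xi)\in S$, so only the second case can occur. This proves (1).
\end{proof}

Let $X^{[n]}\subseteq X^n$ be the space of $n$-tuples of distinct points, with the diagonal action of $\Homeo(X)$.

\begin{lemma}\label{dense}
Let $\bar x\in X^{[n]}$, and let $V$ be a neighbourhood of the identity in $\Homeo(X)$. Then the closure of $V\bar x$ is a neighbourhood of $\bar x$.
\end{lemma}

\begin{proof}
Write $\bar x=(x_1,\dots,x_n)$. Choose $m$ so large that the simplices $\sigma_i=\pi_m(x_i)$ are pairwise disjoint, and that $V$ contains every homeomorphism which moves points by at most $\mu_m$. The set $N_i=\{z:\pi_m(z)\subseteq\sigma_i\}$ is an open neighbourhood of $x_i$. Let $y_i\in N_i$ and $l\geq m$. It suffices to find $h\in V$ with $\dist(h(x_i),y_i)\leq\mu_l$ for every $i$.

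The subcomplexes $P_i=(p^l_m)^{-1}(\sigma_i)$ of $K_l$ are connected and pairwise disjoint, and $P_i$ contains both $\pi_l(x_i)$ and $\pi_l(y_i)$. Choose $v_i\in\pi_l(y_i)$. Call an automorphism $g$ \textbf{confined to} $P_i$ if, for every $\xi\in\K$, the vertices $\pi_l(\xi)$ and $\pi_l(g(\xi))$ are equal or both lie in $P_i$. Such automorphisms are closed under composition. They satisfy $\pi_l(g(z))=\pi_l(z)$ whenever $\pi_l(z)$ misses $P_i$.

Suppose that $z\in X$ and $\pi_l(z)$ lies in $P_i$. Apply Lemma \ref{move} once with $\tau=\pi_l(z)$, and then once for each edge of a path in $P_i$ leading to $v_i$. This yields an automorphism $g$, confined to $P_i$, with $\pi_l(g(z))=\{v_i\}$. For $i=1,\dots,n$ in turn, choose such an automorphism $g_i$ for the point $z=g_{i-1}\cdots g_1(x_i)$.

Let $h=g_n\cdots g_1$. Then $h(x_i)$ and $y_i$ both lie in $[v_i]_l$, so they are within $\mu_l$ of each other. For every $\xi$, the vertices $\pi_m(\xi)$ and $\pi_m(h(\xi))$ are equal or lie in the same $\sigma_i$. So $h$ moves points by at most $\mu_m$, and $h\in V$.
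\end{proof}

To pass from approximate to exact transitivity we use a standard argument from the theory surrounding the theorem of Effros \cite{Effros}. We include the proof.

\begin{lemma}\label{open}
Let a Polish group $G$ act continuously on a metrizable space $Y$. Suppose that $y\in\Int\overline{Vy}$ for every $y\in Y$ and every neighbourhood $V$ of the identity. Then all orbits are open.
\end{lemma}

\begin{proof}
For an open set $O\subseteq G$ put $N(O,y)=\Int\overline{Oy}$. The hypothesis gives $gy\in N(O,y)$ for every $g\in O$. Fix $x\in Y$ and $y\in N(G,x)$. It is enough to show that $y\in Gx$.

Fix a complete metric on $G$. Starting from $O_0=O'_0=G$, we choose open sets $O_j,O'_j$ such that
$$
N_j=N(O_j,x)\cap N(O'_j,y)\neq\emptyset.
$$
Given these sets, pick $g\in O_j$ with $gx\in N_j$. Let $O_{j+1}$ be an open neighbourhood of $g$, of diameter less than $2^{-j}$, whose closure lies in $O_j$. The open set $N_j\cap N(O_{j+1},x)$ contains $gx$ and lies in $\overline{O'_jy}$. So it contains $g'y$ for some $g'\in O'_j$. Choose $O'_{j+1}$ around $g'$ in the same way. Then $g'y\in N_{j+1}$.

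The two sequences shrink to elements $h$ and $h'$ of $G$. Since $\overline{O_jx}$ meets $\overline{O'_jy}$ for every $j$, continuity gives $hx=h'y$.
\end{proof}

\begin{theorem}\label{homogeneous}
The continuum $X$ is strongly $n$-homogeneous for every $n$, and countable dense homogeneous.
\end{theorem}

\begin{proof}
By repeated use of Lemma \ref{nocut}, the complement of any finite subset of $X$ is connected, and hence path connected. Given two tuples in $X^{[n]}$, choose a third which shares no point with either. Each of the two can be joined to the third by moving one coordinate at a time. So $X^{[n]}$ is connected. By Lemmas \ref{dense} and \ref{open}, all orbits in $X^{[n]}$ are open. Hence there is only one.

Ungar \cite{Ungar78} proved that a continuum which is strongly $n$-homogeneous for every $n$, and is separated by no finite set, is countable dense homogeneous. This gives the second assertion.
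\end{proof}

\section{Proof of the identity theorem}\label{identity}

We now construct the deformations described in Section \ref{prelim}, with $(d-1)$-spheres in place of loops. It is important that $V'$ is chosen before $V$.

\begin{lemma}\label{spheres}
Let $O\subseteq X$ be open and connected, let $U\subseteq O$ be nonempty and open, let $x\in O$, and let $y\in X\setminus\{x\}$. Then $y$ has a neighbourhood $V'$ with the following property. For every neighbourhood $V$ of $x$, there are a homotopy $H_t\colon S^{d-1}\to O$, $0\leq t\leq1$, and a continuous map $\psi\colon X\to S^{d-1}$ such that
\begin{enumerate}
\item the image of $H_0$ lies in $U$, and the image of $H_1$ lies in $V$;
\item $\psi\circ H_0$ is homotopic to the identity of $S^{d-1}$;
\item $\psi$ is constant on $V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X$ has no isolated points, we can choose $u\in U\setminus\{y\}$. By Lemma \ref{nocut}, there is a path from $u$ to $x$ in $O\setminus\{y\}$. Let $A$ be its image. Choose $r>0$ so that the open $3r$-neighbourhood of $A$ lies in $O\setminus\{y\}$. Let $V'$ be the open $r$-ball about $y$.

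Given $V$, choose $m$ so large that
$$
\mu_m<r,\qquad[\pi_m(u)]_m\subseteq U,\qquad[\pi_m(x)]_m\subseteq V.
$$
By Lemma \ref{cells}(2), the set $P=\pi_m(A)$ spans a connected subcomplex of $K_m$. Every point of $[P]_m$ is at distance less than $r$ from $A$. Hence
\begin{equation}\label{far}
[P]_m\subseteq O\qquad\text{and}\qquad\dist(z,[P]_m)\geq r\quad\text{for all }z\in V'.
\end{equation}

We blow up the vertices of $P$ into spheres. Let $\Sigma$ be the boundary of a $d$-simplex, so that $|\Sigma|=S^{d-1}$ is $k$-connected. Fix a vertex $c$ of $\Sigma$. Let $L$ be the subcomplex of $K_m\times\Sigma$ spanned by
$$
\{(v,e):v\in P\text{ or }e=c\},
$$
and let $p\colon L\to K_m$ and $\theta\colon L\to\Sigma$ be the projections.

The map $p$ is admissible. Indeed, $v\mapsto(v,c)$ defines a section. If a simplex $\sigma$ of $K_m$ misses $P$, then $p^{-1}(\sigma)$ is the simplex $\sigma\times\{c\}$. If $\sigma$ meets $P$, then under $\theta\colon p^{-1}(\sigma)\to\Sigma$ the preimage of every simplex is a simplex. So $p^{-1}(\sigma)$ is $k$-connected by (F1).

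By Lemmas \ref{basic}(3) and \ref{charts}(1), there is a chart $\rho\colon\K\to L^{(d)}$ with $p\circ\rho=\pi_m$. Let $\iota$ and $\varphi$ be given by Lemma \ref{dominate} for $\rho$ and $r$, and put
$$
\psi=|\theta|\circ\varphi.
$$
Let $z\in V'$. By \eqref{far} and Lemma \ref{dominate}(2), no vertex in the support of $\varphi(z)$ has its first coordinate in $P$. So all these vertices have second coordinate $c$, and $\psi(z)=c$. This proves (3).

Let $M$ be the subcomplex of $L$ spanned by the vertices with first coordinate in $P$. For $v\in P$, define a simplicial map $j_v\colon\Sigma\to M$ by $j_v(e)=(v,e)$. If $v,v'\in P$ are adjacent, then $\{v,v'\}\times\lambda$ is a simplex of $M$ for every simplex $\lambda$ of $\Sigma$. Thus $|j_v|$ and $|j_{v'}|$ are linearly homotopic in $|M|$.

Choose $a\in\pi_m(u)$ and $b\in\pi_m(x)$. An edge path from $a$ to $b$ in $P$ gives a homotopy $G_t$ from $|j_a|$ to $|j_b|$ in $|M|$. Since $S^{d-1}\times[0,1]$ has dimension $d$, cellular approximation relative to the two ends allows us to take this homotopy in $|M^{(d)}|$. Put $H_t=\iota\circ G_t$.

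By Lemma \ref{dominate}(1), every $H_t$ takes values in $[P]_m\subseteq O$. For the same reason, $H_0$ takes values in $[a]_m\subseteq U$, and $H_1$ in $[b]_m\subseteq V$. This proves (1). Finally, by Lemma \ref{dominate}(3),
$$
\psi\circ H_0=|\theta|\circ\varphi\circ\iota\circ|j_a|\simeq|\theta|\circ|j_a|=\mathrm{id},
$$
which is (2).
\end{proof}

\begin{theorem}\label{rigid}
Let $O\subseteq X$ be open and connected, and let $f\colon O\to X$ be continuous. If $f$ is the identity on a nonempty open set $U\subseteq O$, then $f$ is the identity on $O$.
\end{theorem}

\begin{proof}
Suppose that $y=f(x)\neq x$ for some $x\in O$. Let $V'$ be the neighbourhood of $y$ given by Lemma \ref{spheres}. Put $V=f^{-1}(V')$, and take the corresponding $H_t$ and $\psi$. Consider the homotopy
$$
\psi\circ f\circ H_t\colon S^{d-1}\to S^{d-1}.
$$
At $t=0$ it equals $\psi\circ H_0$, because $f$ is the identity on $U$, and this map is homotopic to the identity. At $t=1$ it is constant, because $f\circ H_1$ takes values in $V'$. This is impossible, since $S^{d-1}$ is not contractible.
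\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (1), (2) and (3) are Theorems \ref{topology}, \ref{homogeneous} and \ref{rigid}. If $g,h\in\Homeo(X)$ agree on a nonempty open set, then (3), applied to $g^{-1}\circ h$ with $O=X$, gives $g=h$. In particular, a homeomorphism which is the identity on a nonempty open set is the identity, and so is every finite composition of such homeomorphisms.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson} R. D. Anderson, \textit{One-dimensional continuous curves and a homogeneity theorem}, Ann. of Math. (2) \textbf{68} (1958), 1--16.

\bibitem{Bestvina} M. Bestvina, \textit{Characterizing $k$-dimensional universal Menger compacta}, Mem. Amer. Math. Soc. \textbf{71} (1988), no.~380.

\bibitem{Bjorner} A. Bj\"orner, \textit{Nerves, fibers and homotopy groups}, J. Combin. Theory Ser. A \textbf{102} (2003), 88--93.

\bibitem{Effros} E. G. Effros, \textit{Transformation groups and $C^*$-algebras}, Ann. of Math. (2) \textbf{81} (1965), 38--55.

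\bibitem{Ford} L. R. Ford, Jr., \textit{Homeomorphism groups and coset spaces}, Trans. Amer. Math. Soc. \textbf{77} (1954), 490--497.

\bibitem{HvM} M. Hru\v{s}\'ak and J. van Mill, \textit{Open problems on countable dense homogeneity}, Topology Appl. \textbf{241} (2018), 185--196.

\bibitem{IS} T. Irwin and S. Solecki, \textit{Projective Fra\"iss\'e limits and the pseudo-arc}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3077--3096.

\bibitem{Kennedy} J. Kennedy, \textit{A condition under which $2$-homogeneity and representability are the same in continua}, Fund. Math. \textbf{121} (1984), 89--98.

\bibitem{Kubis} W. Kubi\'s, \textit{Fra\"iss\'e sequences: category-theoretic approach to universal homogeneous structures}, Ann. Pure Appl. Logic \textbf{165} (2014), 1755--1811.

\bibitem{KKT} K. Kuperberg, W. Kuperberg and W. R. R. Transue, \textit{On the $2$-homogeneity of Cartesian products}, Fund. Math. \textbf{110} (1980), 131--134.

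\bibitem{LewisStable} W. Lewis, \textit{Stable homeomorphisms of the pseudo-arc}, Canad. J. Math. \textbf{31} (1979), 363--374.

\bibitem{LewisProblems} W. Lewis, \textit{Continuum theory problems}, Topology Proc. \textbf{8} (1983), 361--394.

\bibitem{vanMill} J. van Mill, \textit{On countable dense and strong local homogeneity}, Bull. Pol. Acad. Sci. Math. \textbf{53} (2005), 401--408.

\bibitem{PS} A. Panagiotopoulos and S. Solecki, \textit{A combinatorial model for the Menger curve}, J. Topol. Anal. \textbf{14} (2022), 203--229; arXiv:1803.02516.

\bibitem{Pearl} E. Pearl (ed.), \textit{Problems from Topology Proceedings}, 2003; arXiv:math/0312456.

\bibitem{Quillen} D. Quillen, \textit{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem{Ungar75} G. S. Ungar, \textit{On all kinds of homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{212} (1975), 393--400.

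\bibitem{Ungar78} G. S. Ungar, \textit{Countable dense homogeneity and $n$-homogeneity}, Fund. Math. \textbf{99} (1978), 155--160.

\end{thebibliography}

\end{document}
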